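\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\fhat}{\hat f^{d,s}_{n,V}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}

\title{Risk Bounds for MARS via LASSO by Rounding the Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
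\maketitle

\begin{abstract}
MARS via LASSO is a nonparametric regression method of Ki, Fang and
Guntuboyina that fits products of ReLU functions by least squares under a
variation constraint. Their main theorem gives the rate of convergence
$n^{-4/5}$ up to a logarithmic factor, and its proof goes through small ball
probabilities of the Brownian sheet and the duality of metric entropy. We give
a short elementary proof. We expand the ReLU function in hat functions and
round the inner products of the noise with these functions to a grid. The
argument needs no assumption on the design, and it lowers the logarithmic
factor to $(\log n)^{s-1}$, where $s$ is the order of interaction. We also
deduce the random design rate under heavy-tailed errors, with the same
logarithmic factor and for every distribution of the explanatory variables.
\end{abstract}

\section{Introduction}\label{sec:intro}

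We give a simple proof of the risk bounds of \citet{KFG} for their lasso
version of multivariate adaptive regression splines
\citep[MARS;][]{Friedman}. The data are
$(x^{(1)},y_1),\dots,(x^{(n)},y_n)$ with $x^{(i)}\in[0,1]^d$ and $y_i\in\R$,
and an order of interaction $1\le s\le d$ is fixed in advance. Let $\A$ be the
linear span of the products $\prod_{j\in S}x_j$ with
$S\subseteq\{1,\dots,d\}$ and $|S|\le s$, and write
$D:=\sum_{m=0}^s\binom dm$ for its dimension. For $V>0$, let $\F(V)$ consist
of the functions on $[0,1]^d$ that can be written as
\begin{equation}\label{eq:class}
 f(x)=a(x)+\sum_{1\le|S|\le s}\int_{[0,1)^S\setminus\{\mathbf 0\}}
 \prod_{j\in S}(x_j-t_j)_+\,d\nu_S(t),
\end{equation}
where $a\in\A$ is unrestricted and the $\nu_S$ are signed measures whose total
variations add up to at most $V$. In the notation of \citet{KFG}, this is the
set $\{f\in\F^{d,s}_{\infty-\text{mars}}:V_{\text{mars}}(f)\le V\}$; we have
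moved the unpenalized mass of each $\nu_S$ at $\mathbf 0$ into $a$. The
estimator is
\[
 \fhat\in\argmin_{f\in\F(V)}\sum_{i=1}^n\big(y_i-f(x^{(i)})\big)^2 .
\]
Our results hold for every measurable choice of minimizer.

Suppose that $y_i=f^*(x^{(i)})+\xi_i$ with $f^*\in\F(V)$. The main theorem of
\citet[Theorem~3.1]{KFG} concerns independent sub-Gaussian errors with
parameter $\sigma$ and a lattice design whose $k$th side has $n_k\ge2$ points
at least $\rho/n_k$ apart. It bounds the risk by
\begin{equation}\label{eq:KFG-fixed}
 C_{\rho,d}\Big(\frac{\sigma^2V^{1/2}}{n}\Big)^{4/5}
 \Big[\log\Big(2+\frac{Vn^{1/2}}{\sigma}\Big)\Big]^{3(2s-1)/5}
 +C_{\rho,d}\,\frac{\sigma^2}{n}(\log n)^2 .
\end{equation}
Its random design counterpart \citep[Theorem~3.5]{KFG} allows heavy-tailed
errors, assumes a bounded design density, and bounds the prediction error by
\begin{equation}\label{eq:KFG-random}
 O_p\big(n^{-4/5}(\log n)^{8(s-1)/5}\big).
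\end{equation}
The original proofs rest on two different entropy estimates, each built on
substantial outside results (see Section~\ref{sec:related}).

We obtain both bounds from one inequality, whose proof has two steps. First,
the classical expansion of $(x-t)_+$ in hat functions writes each member of
$\F(V)$ as a sum over layers. A layer of depth $k$ has at most $2^k$ functions,
of height at most $2^{-k}$ and with disjoint supports, and for $k\ge1$ its
coefficients have $\ell^1$ norm at most $V$. Second, we split the noise into a
short vector and a vector that is nearly orthogonal to all these functions. The
shallow layers are handled by a projection. For the deep layers, we round the
inner products with the noise and take the conditional expectation of the noise
given the rounded values. Most of these values are zero, so they carry little
information and the conditional expectation is short.

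For fixed design, the proof uses nothing beyond Parseval's identity for the
Haar basis, the Cauchy--Schwarz and Jensen inequalities, and the subadditivity
of Shannon entropy. For random design, we also use the textbook symmetrization
and contraction inequalities. No result of \citet{KFG} is used. The conclusions
are somewhat stronger than \eqref{eq:KFG-fixed} and \eqref{eq:KFG-random}: the
design assumptions disappear, and the exponent of the logarithm becomes $s-1$
in both.

Section~\ref{sec:risk} states our results, and Section~\ref{sec:related}
compares the argument with earlier work and credits the ideas it borrows. All
proofs are in Appendix~\ref{sec:proofs}.

\section{Risk Analysis}\label{sec:risk}

We treat fixed design first and then random design. Subscripts on a constant
$C$ list the quantities on which it depends, and its value may change between
occurrences.

\subsection{Fixed Design}

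Let $x^{(1)},\dots,x^{(n)}$ be arbitrary points of $[0,1]^d$, and let
$y_i=f^*(x^{(i)})+\xi_i$, where the errors are independent and
\begin{equation}\label{eq:subg}
 \E e^{t\xi_i}\le e^{\sigma^2t^2/2}\qquad\text{for all }t\in\R .
\end{equation}
We give $\R^n$ the inner product $\inner uv_n:=n^{-1}\sum_iu_iv_i$, with norm
$\|\cdot\|_n$. Inside these symbols, a function stands for its vector of values
at the design points.

\begin{theorem}\label{thm:fixed}
If $f^*\in\F(V)$, then for every design,
\[
 \E\|\fhat-f^*\|_n^2\le C_sD\,\bigg\{
 \Big(\frac{\sigma^2V^{1/2}}{n}\Big)^{4/5}
 \Big[\log\Big(2+\frac{Vn^{1/2}}{\sigma}\Big)\Big]^{s-1}
 +\frac{\sigma^2}{n}\bigg\}.
\]
\end{theorem}

This implies \eqref{eq:KFG-fixed}, because $s-1\le3(2s-1)/5$ and both
logarithms in \eqref{eq:KFG-fixed} are at least $\log2$. The constant does not
involve $\rho$, and it depends on $d$ only through the factor $D\le(d+1)^s$.

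Theorem~\ref{thm:fixed} follows in two lines from the next inequality, which is
the main ingredient of this paper.

\begin{theorem}\label{thm:offset}
Let $\xi_1,\dots,\xi_n$ be independent and satisfy \eqref{eq:subg}, and put
$\delta=\sigma/\sqrt n$. For every design and every $V>0$,
\[
 \E\sup_{f\in\F(V)}\big\{2\inner\xi f_n-\|f\|_n^2\big\}
 \le C_sD\,\Big\{V^{2/5}\delta^{8/5}\big[\log(2+V/\delta)\big]^{s-1}
 +\delta^2\Big\}.
\]
\end{theorem}

The metric entropy bound from which the original proof starts can be read off
from this inequality. Let $\D_m$ be the class of functions
$x\mapsto\int\prod_{j=1}^m(x_j-t_j)_+\,d\nu(t)$ on $[0,1]^m$, where $\nu$ is a
signed measure on $[0,1]^m$ of total variation at most one. For a probability
measure $P$, let $\|f\|_{P,2}^2:=\int f^2\,dP$, and let $N$ denote the covering
number.

\begin{corollary}\label{cor:entropy}
For every probability measure $P$ on $[0,1]^m$ and every $0<\epsilon<1$,
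\[
 \log N(\epsilon,\D_m,\|\cdot\|_{P,2})
 \le C_m\,\epsilon^{-1/2}\big[\log(2/\epsilon)\big]^{5(m-1)/4}.
\]
\end{corollary}

Taking $P$ to be Lebesgue measure recovers Theorem~3.2 of \citet{KFG}, where
the exponent of the logarithm is $3(2m-1)/4$, or zero if $m=1$. The corollary
is not needed for either risk bound.

\subsection{Random Design}

Now let the design points be i.i.d.\ random vectors $X^{(1)},\dots,X^{(n)}$
with a common law $P$ on $[0,1]^d$, and let $y_i=f^*(X^{(i)})+\xi_i$. As in
\citet{KFG}, the errors are i.i.d., independent of the design, have mean zero,
and satisfy
\[
 \|\xi_1\|_{5,1}:=\int_0^\infty\P(|\xi_1|>u)^{1/5}\,du<\infty .
\]

\begin{theorem}\label{thm:random}
If $f^*\in\F(V)$, then for every law $P$,
\[
 \|\fhat-f^*\|_{P,2}^2=O_p\big(n^{-4/5}(\log n)^{s-1}\big).
\]
\end{theorem}

This implies \eqref{eq:KFG-random}, and $P$ need not have a density. The proof
applies Theorem~\ref{thm:offset} conditionally on the design, which is possible
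because that theorem holds for all designs.

\begin{remark}
For Gaussian errors and a density bounded above and below,
\citet[Theorem~3.9]{KFG} prove a minimax lower bound of order
$n^{-4/5}(\log n)^{4(s-1)/5}$. Theorem~\ref{thm:random} has this order when
$s=1$. For $s\ge2$ it narrows the gap, but we do not claim that the exponent
$s-1$ is optimal. We do not revisit the lower bound, or the approximate
estimator with knots on a fixed grid.
\end{remark}

\section{Related Work}\label{sec:related}

The closest work is \citet{KFG}. Following \citet{BGL}, they bound the metric
entropy of $\D_m$ by combining the duality theorem of \citet{AMS}, the link
between entropy and small ball probabilities \citep{KuelbsLi,LiLinde}, a
comparison inequality of \citet{ChenLi}, and the Brownian sheet estimate of
\citet{DKLL}. They then transfer the bound to the lattice, control the
coefficients of $a$, and apply chaining. For random design they derive a
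bracketing bound from \citet{Gao} and apply the theory of \citet{HanWellner}.
The exponent $3(2s-1)/5$ also appears in the later analysis of totally concave
regression on lattices by \citet{KG}.

The idea of projecting the noise on a small subspace, and pairing what remains
with an $\ell^1$ constraint, appears in \citet{DHL} and \citet{WSST}.
\citet{OvdG20,OvdG22} use it for mixed differences on lattices, and theirs are
the nearest precedents for our proof. For second-order differences in dimension
$d\ge2$, the power of $n$ in the bound of \citet{OvdG22} depends on $d$ and
falls short of $4/5$. Our subspace is a sparse grid space in the tensor
Faber--Schauder basis \citep[see][]{BG,DTU}, and identity \eqref{eq:haar} below
is equivalent to the L\'evy--Ciesielski expansion of the covariance of Brownian
motion. Letting a threshold vary with the level to avoid a logarithmic loss is
familiar from wavelet shrinkage \citep{DJ}.

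Our rounding lemma (Lemma~\ref{lem:round}) joins two known devices. Rounding
linear forms and bounding the information in the result is the entropy method
of discrepancy theory \citep{Beck,Spencer}. The bound on the mean of a
sub-Gaussian vector given an event is a form of Chang's inequality
\citep[see][]{IMR}, and it is close to the bias bounds of \citet{RussoZou}. The
quantity in Theorem~\ref{thm:offset} is an offset complexity in the sense of
\citet{LRS}. The passage to random design follows the local Rademacher argument
of \citet{BBM}. Slicing the errors by their size is the idea behind the
multiplier inequalities of \citet[Chapter~10]{LT} and \citet{HanWellner}. What
we add is the combination of the hat expansion with rounding, and the
observation that it works for every design.

Sharper logarithms are known for Lebesgue measure. For the periodic analogue of
$\D_m$ with $m\ge2$, the metric entropy in $L^2$ has order
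$\epsilon^{-1/2}[\log(1/\epsilon)]^{m-3/4}$. \citet{MT} deduce this by entropy
duality from an upper bound of \citet{Belinsky} and from the recent solution of
the small ball problem for the Brownian sheet by \citet{BNU}. The exponent in
Corollary~\ref{cor:entropy} equals $m-3/4$ when $m=2$ and is larger when
$m\ge3$. On the other hand, our bound holds for all $P$ and needs none of these
results.

\appendix

\section{Proofs}\label{sec:proofs}

Appendices~\ref{pf:fixed}--\ref{pf:lemmas} contain the complete proof of the
fixed design bound. Corollary~\ref{cor:entropy} and Theorem~\ref{thm:random}
are deduced in Appendices~\ref{pf:entropy} and~\ref{pf:random}. All suprema are
measurable, since they are suprema of continuous functionals over subsets of
the separable space $C([0,1]^d)$.

\subsection{Proof of Theorem \ref{thm:fixed}}\label{pf:fixed}

\begin{proof}
The difference $h=\fhat-f^*$ belongs to $\F(2V)$. Since $\fhat$ fits the data
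at least as well as $f^*$,
\begin{equation}\label{eq:basic}
 \|h\|_n^2\le2\inner\xi h_n .
\end{equation}
Hence $\|h\|_n^2\le2\inner{2\xi}h_n-\|h\|_n^2$, and we apply
Theorem~\ref{thm:offset} with $2\xi$, $2\sigma$ and $2V$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:offset}}\label{pf:offset}

We need two lemmas, both proved in Appendix~\ref{pf:lemmas}. The first is the
expansion in hat functions.

\begin{lemma}\label{lem:hat}
There are finite families $\Psi$ of functions on $[0,1]^d$, called layers, each
with a depth $k(\Psi)\in\{0,1,2,\dots\}$, such that:
\begin{enumerate}
\item[(i)] At most $D(k+1)^{s-1}$ layers have depth $k$.
\item[(ii)] A layer $\Psi$ of depth $k$ has at most $2^k$ members, and
$\sum_{\psi\in\Psi}|\psi(x)|\le2^{-k}$ for all $x$.
\item[(iii)] Every $f\in\F(V)$ is the sum of an absolutely convergent series
$\sum_\Psi\sum_{\psi\in\Psi}\theta_\psi\psi$, in which
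$\sum_{\psi\in\Psi}|\theta_\psi|\le V$ for each layer of positive depth.
\end{enumerate}
\end{lemma}

The second lemma concerns a random vector $Z$ in a finite-dimensional inner
product space with
\begin{equation}\label{eq:subg-vector}
 \E e^{\inner Zu}\le e^{\delta^2\|u\|^2/2}\qquad\text{for all }u .
\end{equation}
Expanding both sides to second order at the origin shows that such a vector
satisfies $\E\inner Zu^2\le\delta^2\|u\|^2$.

\begin{lemma}\label{lem:round}
Suppose that $Z$ satisfies \eqref{eq:subg-vector} and that
$\sum_{j\ge1}\|v_j\|<\infty$. Then there is a random vector $\eta$ such that
\[
 \sup_j|\inner{Z-\eta}{v_j}|\le2\ \text{ almost surely}
 \qquad\text{and}\qquad
 \E\|\eta\|^2\le6\delta^3\sum_j\|v_j\| .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:offset}]
By independence and \eqref{eq:subg}, the vector $\xi$ satisfies
\eqref{eq:subg-vector} for $\inner\cdot\cdot_n$ with $\delta=\sigma/\sqrt n$.
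The design enters only through the following consequence of (ii) and the
Cauchy--Schwarz inequality. For a layer $\Psi$ of depth $k$,
\begin{equation}\label{eq:design}
 \sum_{\psi\in\Psi}\|\psi\|_n
 \le2^{k/2}\Big(\frac1n\sum_{i=1}^n\sum_{\psi\in\Psi}\psi(x^{(i)})^2\Big)^{1/2}
 \le2^{-k/2}.
\end{equation}

Fix an integer $L\ge0$. Let $W\subseteq\R^n$ be spanned by the layers of depth
at most $L$, and let $\Pi$ and $\Pi^\perp$ be the orthogonal projections onto
$W$ and its orthogonal complement. By (i) and (ii),
\begin{equation}\label{eq:counts}
 \dim W\le2D(L+1)^{s-1}2^L,\qquad
 T:=\sum_{\Psi:\,k(\Psi)>L}2^{-k(\Psi)/4}\le C_sD(L+1)^{s-1}2^{-L/4},
\end{equation}
where the second bound uses $L+j+1\le(L+1)(j+1)$.

Put $\tau=\delta^{3/2}V^{-1/2}$. To each $\psi$ in a layer of depth $k>L$ we
attach the vector $v_\psi=\tau^{-1}2^{k/4}\,\Pi^\perp\psi$. By
\eqref{eq:design}, $\sum_\psi\|v_\psi\|_n\le T/\tau$. Let $\eta$ be given by
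Lemma~\ref{lem:round} for $Z=\xi$ and these vectors, and set
$\zeta=\Pi\xi+\Pi^\perp\eta$. Then
\[
 \E\|\zeta\|_n^2\le\E\|\Pi\xi\|_n^2+\E\|\eta\|_n^2
 \le\delta^2\dim W+6\delta^3T/\tau .
\]
Moreover, $\inner{\xi-\zeta}\psi_n=\inner{\xi-\eta}{\Pi^\perp\psi}_n$. This
vanishes at depths $k\le L$, and its absolute value is at most $2\tau2^{-k/4}$
at depths $k>L$. So (iii) gives $\inner{\xi-\zeta}f_n\le2V\tau T$ for all
$f\in\F(V)$, and therefore
\[
 2\inner\xi f_n-\|f\|_n^2
 \le2\inner\zeta f_n-\|f\|_n^2+4V\tau T
 \le\|\zeta\|_n^2+4V\tau T .
\]
The right-hand side does not depend on $f$. By \eqref{eq:counts}, its
expectation is at most
\[
 \delta^2\dim W+10\,\delta^{3/2}V^{1/2}T
 \le C_sD(L+1)^{s-1}\big(\delta^22^L+\delta^{3/2}V^{1/2}2^{-L/4}\big).
\]
Finally, take the smallest $L\ge0$ with $2^L\ge(V/\delta)^{2/5}$, so that
$\delta^{3/2}V^{1/2}2^{-L/4}\le V^{2/5}\delta^{8/5}$. If $L=0$, the result
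follows. If $L\ge1$, it follows from $\delta^22^L\le2V^{2/5}\delta^{8/5}$ and
$L+1\le C\log(2+V/\delta)$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:hat} and \ref{lem:round}}
\label{pf:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:hat}]
For a dyadic interval $I\subseteq[0,1]$, let $\Lambda_I(x)$ be the distance
from $x$ to $\R\setminus I$. This is a hat function of height $|I|/2$ supported
on $I$. The normalized Haar function of $I$ has integral
$|I|^{-1/2}\Lambda_I(x)$ over $[0,x]$ and $-|I|^{-1/2}\Lambda_I(t)$ over
$[t,1]$. Parseval's identity thus gives, for $x,t\in[0,1]$,
\begin{equation}\label{eq:haar}
 (x-t)_+=\int_0^1\ind_{[0,x]}\ind_{[t,1]}
 =(1-t)\,x-\sum_I\frac{\Lambda_I(t)}{|I|}\,\Lambda_I(x).
\end{equation}
Let $\Psi_0$ consist of the function $x\mapsto x$, and for $l\ge1$ let
$\Psi_l=\{\Lambda_I:|I|=2^{1-l}\}$. At any point, at most one member of
$\Psi_l$ is nonzero. So \eqref{eq:haar} takes the form
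$(x-t)_+=\sum_{l\ge0}\sum_{\psi\in\Psi_l}c_\psi(t)\psi(x)$, where
\begin{equation}\label{eq:one-dim}
 |\Psi_l|\le2^l,\qquad\sum_{\psi\in\Psi_l}|\psi(x)|\le2^{-l},\qquad
 \sum_{\psi\in\Psi_l}|c_\psi(t)|\le1 .
\end{equation}

For each $S$ with $|S|\le s$ and each vector $(l_j,j\in S)$ of nonnegative
integers, form the layer of all products $\prod_{j\in S}\psi_j(x_j)$ with
$\psi_j\in\Psi_{l_j}$, and give it depth $\sum_jl_j$. The empty set contributes
the single layer $\{1\}$, of depth zero. There are $D$ sets $S$, and each has
at most $(k+1)^{s-1}$ layers of depth $k$, which proves (i). Multiplying the
first two bounds in \eqref{eq:one-dim} over $j\in S$ proves (ii).

For (iii), multiply the expansions of $(x_j-t_j)_+$ over $j\in S$ and integrate
against $\nu_S$. We may do this term by term, because a layer of depth $k$
contributes at most $2^{-k}$ uniformly in $x$ and $t$, and
$\sum_k(k+1)^{s-1}2^{-k}<\infty$. The coefficient of $\prod_j\psi_j(x_j)$ is
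$\int\prod_jc_{\psi_j}(t_j)\,d\nu_S(t)$. By the last bound in
\eqref{eq:one-dim}, the absolute values of these coefficients over one layer
add up to at most the total variation of $\nu_S$, and hence to at most $V$. The
remaining term $a$ in \eqref{eq:class} lies in the span of the layers of depth
zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
Let $q_j$ be the integer obtained by rounding $\inner Z{v_j}$ toward zero.
Since $\|v_j\|\to0$, the sequence $q=(q_j)$ has finitely many nonzero entries,
so it takes countably many values. Define
\[
 \eta=\E[Z\mid q].
\]
Given $q$, the variable $\inner Z{v_j}$ lies in a fixed interval of length at
most $2$, and so does its conditional mean. This proves the first claim.

Let $A=\{q=z\}$ have positive probability, and let $\eta_A=\E[Z\mid A]$. By
Jensen's inequality and \eqref{eq:subg-vector},
\[
 e^{\inner{\eta_A}u}\le\E\big[e^{\inner Zu}\mid A\big]
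 \le e^{\delta^2\|u\|^2/2}/\P(A).
\]
The choice $u=\eta_A/\delta^2$ gives
$\|\eta_A\|^2\le2\delta^2\log(1/\P(A))$. Averaging over $z$, we get
\begin{equation}\label{eq:shannon}
 \E\|\eta\|^2\le2\delta^2H(q)\le2\delta^2\sum_jH(q_j),
\end{equation}
where $H$ is Shannon entropy in natural logarithms. Subadditivity applies to
the infinite sequence because $H(q_1,\dots,q_m)\uparrow H(q)$ by monotone
convergence.

Now fix $j$ and write $p_k=\P(q_j=k)$. We use $p\log(1/p)\le1-p$ for $k=0$ and
$p\log(1/p)\le\sqrt p$ for $k\ne0$. By the Cauchy--Schwarz inequality,
\[
 H(q_j)\le\P(q_j\ne0)+\sum_{k\ne0}\sqrt{p_k}
 \le\E|q_j|+\Big(\sum_{k\ne0}k^{-2}\Big)^{1/2}\big(\E q_j^2\big)^{1/2}
 \le3\big(\E q_j^2\big)^{1/2}.
\]
Since $|q_j|\le|\inner Z{v_j}|$, the last expression is at most
$3\delta\|v_j\|$. Inserting this in \eqref{eq:shannon} proves the second claim.
\end{proof}

\subsection{Proof of Corollary \ref{cor:entropy}}\label{pf:entropy}

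We use Sudakov's inequality \citep[Theorem~3.18]{LT}: if $G_1,\dots,G_K$ are
centered and jointly Gaussian with $\E(G_i-G_j)^2\ge b^2$ for $i\ne j$, then
$\E\max_iG_i\ge cb\sqrt{\log K}$ for a universal constant $c>0$.

\begin{proof}
Take $d=s=m$, so that $\D_m\subseteq\F(1)$, and let $0<\epsilon<1$. Suppose
that $f_1,\dots,f_K\in\D_m$ are more than $\epsilon$ apart in $\|\cdot\|_{P,2}$
and lie within $2\epsilon$ of some $f_0\in\D_m$. By the law of large numbers,
there is a design on which $\|f_i-f_j\|_n>\epsilon$ and
$\|f_i-f_0\|_n\le3\epsilon$ for all $1\le i\ne j\le K$, as well as for $i=K=1$.
Put $\delta=\epsilon^{5/4}[\log(2/\epsilon)]^{-5(m-1)/8}$, and let the $\xi_i$
be independent $N(0,n\delta^2)$ variables. Sudakov's inequality and
Theorem~\ref{thm:offset} with $V=2$ give
\[
 2c\delta\epsilon\sqrt{\log K}\le\E\max_i2\inner\xi{f_i-f_0}_n
 \le9\epsilon^2+C_m\big\{\delta^{8/5}[\log(2+2/\delta)]^{m-1}+\delta^2\big\}
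 \le C_m\epsilon^2 .
\]
A maximal such family covers the part of $\D_m$ within $2\epsilon$ of $f_0$ at
radius $\epsilon$. Writing $N(\epsilon)$ for the covering number with centers
in $\D_m$, we conclude that
\[
 \log N(\epsilon)\le\log N(2\epsilon)
 +C_m\epsilon^{-1/2}[\log(2/\epsilon)]^{5(m-1)/4}.
\]
The members of $\D_m$ are bounded by one, so $N(\epsilon)=1$ for
$\epsilon\ge1$. Iterating and summing a geometric series finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:random}}\label{pf:random}

Let $\varepsilon_1,\varepsilon_2,\dots$ be independent uniform signs,
independent of everything else. We use two standard inequalities
\citep[Lemma~6.3 and Theorem~4.12]{LT}. For independent $Y_i$ and a class of
integrable functions $g$, symmetrization gives
\[
 \E\sup_g\Big|\sum_i\big(g(Y_i)-\E g(Y_i)\big)\Big|
 \le2\,\E\sup_g\Big|\sum_i\varepsilon_ig(Y_i)\Big|.
\]
For a bounded set $U\subseteq\R^k$ and a $K$-Lipschitz function $\varphi$ with
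$\varphi(0)=0$, contraction gives
\[
 \E\sup_{u\in U}\Big|\sum_i\varepsilon_i\varphi(u_i)\Big|
 \le2K\,\E\sup_{u\in U}\Big|\sum_i\varepsilon_iu_i\Big|.
\]

\begin{proof}
Let $n\ge2$ and $0<r\le1$, and consider the symmetric class
$\H=\{h\in\F(2V):\|h\|_{P,2}\le r\}$. By \eqref{eq:class}, each $h\in\H$ is
uniformly within $2V$ of some $a\in\A$, and then $\|a\|_{P,2}\le1+2V$. The
restrictions of $\A$ to the support of $P$ form a finite-dimensional space of
continuous functions. On this space $\|\cdot\|_{P,2}$ is a norm, so it is
equivalent to the supremum norm. Hence every $h\in\H$ satisfies $|h|\le M$ on
the support of $P$, where $M\ge1$ depends only on $P$, $d$, $s$ and $V$.

For $0\le k\le n$, define
\begin{gather*}
 R_k=\E\sup_{h\in\H}\Big|\sum_{i\le k}\varepsilon_ih(X^{(i)})\Big|,\qquad
 \Delta_k=\sup_{h\in\H}\Big|\sum_{i\le k}h(X^{(i)})^2-k\|h\|_{P,2}^2\Big|,\\
 \Gamma=\sup_{h\in\H}\Big|\sum_{i\le n}\xi_ih(X^{(i)})\Big|.
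\end{gather*}
Suppose that $\|\fhat-f^*\|_{P,2}>r$. Shrinking $\fhat-f^*$ by a factor in
$(0,1)$ preserves \eqref{eq:basic}, so some $h\in\H$ with $\|h\|_{P,2}=r$
satisfies \eqref{eq:basic}. This forces $nr^2\le\Delta_n+2\Gamma$. By Markov's
inequality,
\begin{equation}\label{eq:markov}
 \P\big(\|\fhat-f^*\|_{P,2}>r\big)\le\frac{\E\Delta_n+2\E\Gamma}{nr^2}.
\end{equation}
We bound both expectations in terms of the $R_k$.

Symmetrization and contraction, with $u\mapsto u^2$ on $[-M,M]$, give
$\E\Delta_k\le8MR_k$. Fix $0<\lambda\le1/(16M)$ and write
$\ell_n=(\log n)^{s-1}$. Apply Theorem~\ref{thm:offset} conditionally on
$X^{(1)},\dots,X^{(k)}$, with errors $\varepsilon_i/(2\lambda)$, and multiply
by $\lambda k$. We obtain
\[
 \E\sup_{h\in\H}\sum_{i\le k}
 \big\{\varepsilon_ih(X^{(i)})-\lambda h(X^{(i)})^2\big\}
 \le B\,k^{1/5}\ell_n ,
\]
where $B>0$ depends only on $\lambda$, $d$, $s$ and $V$. As $\H$ is symmetric,
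the absolute value in $R_k$ can be dropped, and so
$R_k\le Bk^{1/5}\ell_n+\lambda(kr^2+8MR_k)$. Since $R_k$ is finite and
$8M\lambda\le1/2$,
\begin{equation}\label{eq:Rk}
 R_k\le2Bk^{1/5}\ell_n+2\lambda kr^2\qquad\text{for }0\le k\le n .
\end{equation}

To bound $\Gamma$, we symmetrize, replace $\varepsilon_i\xi_i$ by
$\varepsilon_i|\xi_i|$, which has the same law, and write
$|\xi_i|=\int_0^\infty\ind\{|\xi_i|>u\}\,du$. Let $N_u$ be the number of
indices $i\le n$ with $|\xi_i|>u$. The errors are independent of the design and
the signs, so conditioning on them gives
\[
 \E\Gamma\le2\int_0^\infty\E\sup_{h\in\H}
 \Big|\sum_{i:\,|\xi_i|>u}\varepsilon_ih(X^{(i)})\Big|\,du
 =2\int_0^\infty\E R_{N_u}\,du .
\]
With $p(u)=\P(|\xi_1|>u)$, we have $\E N_u=np(u)\le np(u)^{1/5}$ and, by
Jensen's inequality, $\E N_u^{1/5}\le(np(u))^{1/5}$. Thus \eqref{eq:Rk} yields
\[
 \E\Gamma\le4\|\xi_1\|_{5,1}\big(Bn^{1/5}\ell_n+\lambda nr^2\big).
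\]

Now take $r^2=(B/\lambda)\,n^{-4/5}\ell_n$, which is at most one for all large
$n$. Then $Bn^{1/5}\ell_n=\lambda nr^2$, so $\E\Delta_n\le32M\lambda nr^2$ and
$\E\Gamma\le8\|\xi_1\|_{5,1}\lambda nr^2$. By \eqref{eq:markov}, for all large
$n$,
\[
 \P\Big(\|\fhat-f^*\|_{P,2}^2>\frac B\lambda\,n^{-4/5}(\log n)^{s-1}\Big)
 \le\big(32M+16\|\xi_1\|_{5,1}\big)\lambda .
\]
Since $M$ does not depend on $\lambda$, and $\lambda$ can be taken arbitrarily
small, the theorem follows.
\end{proof}

\end{document}
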